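\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bw}{\mathbf{w}}
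\newcommand{\bi}{\mathbf{i}}
\newcommand{\wt}{\widetilde}

\title{Concordance and homology concordance of surface links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two links are homology concordant if they are concordant inside some homology cobordism, which need not be a product.
We prove that for $n$-dimensional links in $S^{n+2}$, this relation is strictly weaker than concordance as soon as $n\geq 2$.
In particular, there are infinitely many surface links in $S^4$ that are smoothly homology concordant to one another, while no two of them are topologically concordant.
The same holds for links of $2$-spheres in $\#^9 S^2\times S^2$.
The obstruction is an $\SU(2)$-representation that the fundamental group of the ambient cobordism is forced to admit.
The classical case $n=1$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

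A \emph{link} in a closed $(n+2)$-manifold $X$ is a closed oriented $n$-dimensional submanifold whose components are ordered; the components need not be spheres.
Two links $L,L'\subset X$ are \emph{concordant} if they cobound a locally flat copy of $L\times[0,1]$ in $X\times[0,1]$.
They are \emph{homology concordant} if they cobound such a submanifold in an integral homology cobordism $W$ from $X$ to itself.

Does homology concordance imply concordance?
For knots in $S^3$, this is a well known open question; see e.g.~\cite{Hom}.
The difficulty is present in every dimension.
Algebraic concordance obstructions typically rely on the exterior of a concordance being a homology cobordism, and this remains true when $X\times[0,1]$ is replaced by $W$.
When $X$ is simply-connected, a genuine concordance has one further property: the fundamental group of its exterior is normally generated by the meridians.
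To our knowledge, there was no example, in a sphere of any dimension, in which this property separates the two relations.

This article answers the question in the negative for links of every dimension $n\geq 2$.
The homology concordances that we construct are smooth, whereas the obstruction applies in the topological category.

\subsection{Links in spheres}

Our first result concerns surface links in $S^4$ and their analogues in higher dimensions.

\begin{theorem}
\label{thm:Sphere}
For every $n\geq 2$, there is a sequence $L_0,L_1,L_2,\dots$ of smooth $7$-component links in $S^{n+2}$ with the following properties.
\begin{enumerate}
\item (Topological type) Each $L_i$ consists of two copies of $S^n$, one copy of $S^1\times S^{n-1}$ and four copies of $\#^2S^1\times S^{n-1}$.
\item (Homology concordance) Any two of the $L_i$ are smoothly homology concordant.
\item (Failure of concordance) For $i\neq j$, the links $L_i$ and $L_j$ are not concordant. In fact, every homology cobordism in which they are concordant has infinite fundamental group.
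\end{enumerate}
\end{theorem}

For $n=2$, the shape of these examples cannot be simplified to a knot or to a link of spheres.
Connected surfaces of the same genus in $S^4$ are concordant by work of Sunukjian~\cite{Sunukjian}, and Ionin, Ivanov, Kuzminskiy and Mikhailov recently proved that links of $2$-spheres in $S^4$ are slice~\cite[Theorem F]{IIKM}.

\subsection{Links of spheres}

Spherical examples do exist in other simply-connected manifolds.

\begin{theorem}
\label{thm:Spherical}
For every $n\geq 2$, there is a sequence of smooth $7$-component links of $n$-spheres in $\#^9S^2\times S^n$ that satisfies the second and third items of Theorem~\ref{thm:Sphere}.
\end{theorem}

Miller and Stees constructed infinitely many non-concordant links of $2$-spheres in $S^2\times S^2$, as well as analogues in higher dimensions~\cite{MillerStees}.
Their links are not homology concordant either, so Theorem~\ref{thm:Spherical} describes a different phenomenon.

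\subsection{The fundamental group of the cobordism}

Both theorems are special cases of a statement that relates the fundamental group of $W$ to a prescribed perfect group.

\begin{theorem}
\label{thm:General}
Fix $n,m\geq 2$ and $l\geq 1$.
Let $P$ be the free group on $y_1,\dots,y_m$ and let $\Pi=\langle y_1,\dots,y_m\mid r_1,\dots,r_m\rangle$ be a balanced presentation of a perfect group.
To every $\bw=(w_1,\dots,w_l)\in P^l$ one can associate a smooth $(2m+l+2)$-component link $L_\bw\subset S^{n+2}$ so that the following holds for all $\bw,\bw'\in P^l$.
\begin{enumerate}
\item (Existence) The links $L_\bw$ and $L_{\bw'}$ are smoothly concordant in a homology cobordism with fundamental group $\Pi$.
\item (Obstruction) If $L_\bw$ and $L_{\bw'}$ are concordant in a homology cobordism $W$, then there are elements $g_1,\dots,g_l\in\pi_1(W)$ with the following property: for every homomorphism $\rho\colon\Pi\to\SU(2)$, there is a homomorphism $\rho_W\colon\pi_1(W)\to\SU(2)$ such that
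\[
\rho_W(g_h)=\rho(w_h^{-1}w_h')\qquad\text{for }h=1,\dots,l.
\]
\end{enumerate}
The same statements hold for a family of links $S_\bw$ of $n$-spheres in $\#^{m^2+2m+l}S^2\times S^n$, with the same number of components.
\end{theorem}

The first item is proved in Proposition~\ref{prop:Existence}.
The second item is the main point of the article.
It follows from Theorem~\ref{thm:Obstruction}, a purely group theoretic statement.
As a further consequence, the cobordisms needed to realise homology concordances are arbitrarily complicated.

\begin{corollary}
\label{cor:Rank}
For every $n\geq 2$ and $N\geq 1$, there are smoothly homology concordant links $L,L'\subset S^{n+2}$ such that whenever $L$ and $L'$ are concordant in a homology cobordism $W$, the group $\pi_1(W)$ needs at least $N$ generators.
\end{corollary}

\begin{remark}
Our construction embeds discs by general position in dimension $n+3$.
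It therefore says nothing about classical links.
We also do not address links of odd-dimensional spheres in $S^{n+2}$.
\end{remark}

\subsection{History and outline of the argument}

We describe the context of these results and the ideas on which the proofs draw.

\subsubsection*{Two closures of a group}
A group homomorphism is \emph{$2$-connected} if it induces an isomorphism on $H_1$ and an epimorphism on $H_2$.
Stallings proved that such a map induces isomorphisms on all lower central quotients~\cite{Stallings}.
This underlies the Milnor invariants of surface links~\cite{AMY} and the obstruction of~\cite{MillerStees}.
With concordance in mind, Levine introduced an algebraic closure that inverts those $2$-connected maps of finitely presented groups whose image normally generates the target~\cite{LevineClosure}.
Dropping normal generation leads to the homology localisation studied by Cha~\cite{Cha}, which is the natural tool for homology concordance; see~\cite[Section 2.1]{ChaOrr} for a discussion of both.
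For finitely generated groups with the lower central quotients of a free group, the maps to the two closures have the same kernel~\cite[Theorem E]{IIKM}.
We detect a difference between the two settings by considering conjugacy, in groups that are far from free.

\subsubsection*{A conjugator outside the link group}
Our link groups contain meridians $x_1,\dots,x_m$ and admit a $2$-connected map to a group in which $x_i=r_i(y_1,\dots,y_m)$.
The relations are arranged so that the new elements $y_i$ normalise a subgroup generated by other meridians.
Two elements of the link group can then be conjugate through a word in the $y_i$.
This use of a split extension is modelled on Miller's groups with unsolvable conjugacy problem~\cite{Miller}.
Running a component along one element or the other produces homology concordant links.
A rigidity argument in a pronilpotent completion shows that the conjugating word is visible in the exterior of \emph{every} homology concordance.

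\subsubsection*{Unitary representations}
It remains to see that this element survives in $\pi_1(W)$.
For this we extend a representation of $\Pi$ to a subgroup of the completion.
Solving equations over compact Lie groups goes back to Gerstenhaber and Rothaus~\cite{GR}, and Levine studied unitary representations of algebraic closures through real algebraic geometry~\cite{LevineEta}.
Proposition~\ref{prop:Extension} belongs to this circle of ideas; we include a direct proof of the version that we need.

\subsection*{Organisation}
Section~\ref{sec:Groups} defines the link groups, and Section~\ref{sec:Links} builds the links and the homology concordances.
Section~\ref{sec:Extension} is concerned with extending representations.
Section~\ref{sec:Obstruction} establishes the obstruction, and Section~\ref{sec:Proofs} deduces the results of this introduction.
Appendix~\ref{sec:Series} collects two lemmas on power series.

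\subsection*{Conventions}
Manifolds are compact and oriented, and corners are smoothed without comment.
Homology has integer coefficients.
Cobordisms and concordances are topological unless we call them smooth.
We identify $\SU(2)$ with the unit sphere in the quaternions $\HH$, and we write $\Ad(e)$ for the map $\xi\mapsto e\xi e^{-1}$.

\section{The link groups}
\label{sec:Groups}

This section defines groups $G_\bw$ and maps all of them to a single group $\wt G$.
From now on, we fix $m$, $l$, $P$ and $r_1,\dots,r_m$ as in Theorem~\ref{thm:General}.
Since $\Pi$ is perfect, the classes of the $r_i$ form a basis of $H_1(P)$.

\begin{notation}
Given $z\in P$ and an $m$-tuple $a=(a_1,\dots,a_m)$ of elements of a group, $z(a)$ denotes the result of substituting $a_i$ for $y_i$.
We set $a^s:=(a_1^s,\dots,a_m^s)$.
The indices $i,j$ range over $1,\dots,m$, the index $h$ over $1,\dots,l$, and the index $s$ over $1,2$.
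\end{notation}

\begin{construction}
\label{cons:Groups}
Consider the set $\cM:=\{x_i,a_j,b_s,v_h\}$ of $2m+l+2$ letters.
For $w\in P$, set
\[
k_w:=w(a)\,b_1\,w(a)^{-1}\cdot w(a^2)\,b_2\,w(a^2)^{-1}.
\]
For $\bw\in P^l$, define
\begin{align*}
G_\bw&:=\big\langle\, x_i,a_j,b_s,v_h \ \big|\ [a_j,x_i],\ [b_s,x_i\,r_i(a^s)],\ [v_h,k_{w_h}]\,\big\rangle,\\
\wt G&:=\big\langle\, y_i,a_j,b_s,v_h \ \big|\ [a_j,y_i],\ [b_s,y_i\,a_i^s],\ [v_h,b_1b_2]\,\big\rangle.
\end{align*}
We write $Z_\bw$ and $\wt Z$ for the presentation complexes.

We denote the relators of $G_\bw$ by $[u,\lambda_{u,i}]$, where $u\in\cM$ and $1\leq i\leq d_u$.
Thus $d_{x_i}=0$, $d_{a_j}=d_{b_s}=m$ and $d_{v_h}=1$.
In the same way, the relators of $\wt G$ are denoted by $[u,\wt\lambda_{u,i}]$, where $u\in\wt\cM:=\{a_j,b_s,v_h\}$ and $1\leq i\leq d_u$.
Each presentation has $m^2+2m+l$ relators.
\end{construction}

\begin{lemma}
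\label{lem:HomologyEquivalence}
The assignment
\[
x_i\mapsto r_i(y),\qquad a_j\mapsto a_j,\qquad b_s\mapsto b_s,\qquad v_h\mapsto w_h(y)^{-1}\,v_h\,w_h(y)
\]
defines a homomorphism $f_\bw\colon G_\bw\to\wt G$.
Every map $Z_\bw\to\wt Z$ that induces $f_\bw$ is a homology equivalence.
\end{lemma}
\begin{proof}
In $\wt G$, the $y_i$ commute with the $a_j$.
For every $z\in P$, we therefore have
\begin{equation}
\label{eq:Diagonal}
z(y_1a_1^s,\dots,y_ma_m^s)=z(y)\,z(a^s),
\end{equation}
and this element commutes with $b_s$.
Taking $z=r_i$ shows that the relators $[b_s,x_ir_i(a^s)]$ are respected.
Taking $z=w$ gives $w(a^s)\,b_s\,w(a^s)^{-1}=w(y)^{-1}b_s\,w(y)$, so that
\begin{equation}
\label{eq:Conjugate}
k_w=w(y)^{-1}\,b_1b_2\,w(y)\in\wt G.
\end{equation}
It follows that the relators $[v_h,k_{w_h}]$ are respected too, and this is clear for the $[a_j,x_i]$.

All relators are commutators.
For each of the two complexes, $H_1$ is thus free abelian on the generators and $H_2$ is free abelian on the relators.
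Since the $r_i$ form a basis of $H_1(P)$, we obtain an isomorphism on $H_1$.
The natural map $H_2\to\Lambda^2H_1$ takes the cell of a relator $[u,\lambda]$ to $\pm u\wedge\lambda$.
It embeds $H_2(\wt Z)$ as the subgroup with basis
\[
a_j\wedge y_i,\qquad b_s\wedge(y_i+sa_i),\qquad v_h\wedge(b_1+b_2).
\]
If $(r_{it})$ denotes the matrix of exponent sums of the $r_i$, then up to signs the basis of $H_2(Z_\bw)$ maps to
\[
\sum_t r_{it}\,a_j\wedge y_t,\qquad \sum_t r_{it}\,b_s\wedge(y_t+sa_t),\qquad v_h\wedge(b_1+b_2).
\]
This is again a basis, because $(r_{it})$ is unimodular.
\end{proof}

\section{The links and the homology concordances}
\label{sec:Links}

In this section we realise $f_\bw$ by an inclusion of $(n+3)$-manifolds $N_\bw\subset\wt N$.
The links come from the boundary of $N_\bw$, and the homology concordances come from its complement.
Realising a group of this form by a link is standard; see e.g.~\cite{Simon}.
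Here we need to do so for all $\bw$ inside one manifold.

\subsection{The manifold $\wt N$}

For $u\in\cM$, let $H_u:=\natural^{d_u}S^1\times D^n$, and write $\ell_{u,1},\dots,\ell_{u,d_u}$ for the standard basis of $\pi_1(H_u)$.
Set $\cH:=\bigsqcup_{u\in\cM}H_u$.
For $u\in\wt\cM$, let $\wt H_u$ be a second copy of $H_u$, with basis $\wt\ell_{u,i}$.

\begin{construction}
\label{cons:Ntilde}
Start from the manifolds $\wt H_u\times S^1\times[0,1]$ for $u\in\wt\cM$.
Connect them by $1$-handles arranged along a tree, and attach $m$ further $1$-handles.
All handles are attached at level $1$.
The fundamental group of the result is the free product of $P$ with the groups $\pi_1(\wt H_u)\times\langle u\rangle$, where $u$ is the class of the $S^1$ factor.
Attach $2$-handles, away from level $0$, along curves that represent the words $\wt\ell_{u,i}^{\,-1}\wt\lambda_{u,i}$.
We call the outcome $\wt N$.
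Eliminating the generators $\wt\ell_{u,i}$ shows that $\wt N\simeq\wt Z$.

Let $\partial_+\wt N$ be the closure of the complement in $\partial\wt N$ of the level $0$ pieces $\wt H_u\times S^1\times\{0\}$.
Turned upside down, the handles above have index at least $n+1\geq3$.
Hence $\pi_1(\partial_+\wt N)\cong\pi_1(\wt N)=\wt G$.

We now embed $\cH\times S^1$ in $\partial\wt N$.
\begin{itemize}
\item For $u=a_j$ and $u=b_s$, embed $H_u$ in the interior of $\wt H_u$ so that $\ell_{u,i}$ maps to $r_i(\wt\ell_{u,1},\dots,\wt\ell_{u,m})$. This is possible since $n+1\geq3$: take a regular neighbourhood of an embedded wedge of circles. Then multiply by $S^1\times\{0\}$.
\item For $u=v_h$, do the same with $\ell_{u,1}$ mapping to $\wt\ell_{u,1}$.
\item For $u=x_i$, identify $H_u\times S^1=D^{n+1}\times S^1$ with a tubular neighbourhood of a loop in the interior of $\partial_+\wt N$ that represents $r_i(y)$. These $m$ loops are chosen to be disjoint.
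\end{itemize}
Let $\wt E$ be the closure of $\partial\wt N\setminus(\cH\times S^1)$.
It is connected, and $\pi_1(\wt E)\to\wt G$ is surjective, since removing circles from $\partial_+\wt N$ does not change its fundamental group.
\end{construction}

\subsection{The links $L_\bw$ and $S_\bw$}

The choices made so far are fixed once and for all.
The next construction depends on $\bw$.

\begin{construction}
\label{cons:Nw}
Take a collar of $\cH\times S^1$ in $\wt N$ and a small ball around a basepoint in the interior of $\wt N$.
Join the ball to each component of the collar by a thickened arc.
The resulting submanifold $N'$ has as fundamental group the free product of the groups $\pi_1(H_u)\times\langle u\rangle$ for $u\in\cM$.
We choose the arcs so that the map $\pi_1(N')\to\wt G$ satisfies
\begin{equation}
\label{eq:Arcs}
u\mapsto f_\bw(u),\qquad \ell_{u,i}\mapsto f_\bw(\lambda_{u,i}).
\end{equation}
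For $u=x_i$, such an arc exists by construction.
For $u=a_j$ and $u=b_s$, use the arc provided by the tree of Construction~\ref{cons:Ntilde}; then~\eqref{eq:Arcs} follows from~\eqref{eq:Diagonal}.
For $u=v_h$, precede the arc of the tree by the loop $w_h(y)^{-1}$; then~\eqref{eq:Arcs} follows from~\eqref{eq:Conjugate}.

Choose disjoint curves in the frontier of $N'$ that represent the words $\ell_{u,i}^{-1}\lambda_{u,i}$.
By~\eqref{eq:Arcs}, they are nullhomotopic in $\wt N$.
They are then nullhomotopic in the closure of $\wt N\setminus N'$, because removing a collar and a tree does not change the fundamental group.
Since $n+3\geq5$, they bound disjoint embedded discs there.
Let $N_\bw\subset\wt N$ be the union of $N'$ with tubular neighbourhoods of these discs, and let $E_\bw$ be its frontier.
Thus $\partial N_\bw=E_\bw\cup(\cH\times S^1)$.
\end{construction}

We have $N_\bw\simeq Z_\bw$, and the inclusion $N_\bw\subset\wt N$ induces $f_\bw$.
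Turning the handles upside down as before gives $\pi_1(E_\bw)\cong G_\bw$.

To obtain the links, we fill $E_\bw$ in two ways.
Choose a ball $D_u$ in the interior of each $H_u$, write $\cD$ for the union of these balls, and set
\[
Y_1:=\partial\cH\times D^2,\qquad Y_2:=\big(\overline{\cH\setminus\cD}\times S^1\big)\cup(\partial\cD\times D^2).
\]
Both manifolds have boundary $\partial\cH\times S^1=\partial E_\bw$.
We define
\[
L_\bw:=\partial\cH\times\{0\}\subset E_\bw\cup Y_1,\qquad S_\bw:=\partial\cD\times\{0\}\subset E_\bw\cup Y_2.
\]
The components of these links are indexed by $\cM$.
We orient them so that the $S^1$ factors are positive meridians.

\begin{lemma}
\label{lem:Links}
There are diffeomorphisms $E_\bw\cup Y_1\cong S^{n+2}$ and $E_\bw\cup Y_2\cong\#^{m^2+2m+l}S^2\times S^n$.
The exteriors of $L_\bw$ and $S_\bw$ both have fundamental group $G_\bw$, and each generator $u\in\cM$ is a meridian of the corresponding component.
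\end{lemma}
\begin{proof}
The manifold $E_\bw\cup Y_1$ is the boundary of $B_1:=N_\bw\cup(\cH\times D^2)$.
The latter is obtained from the boundary connected sum of the $H_u\times D^2$ by attaching $2$-handles.
As the meridians $u$ are now trivial, the attaching curves are homotopic to the $\ell_{u,i}^{-1}$.
Homotopic links of circles are isotopic in dimension $n+2\geq4$.
The $2$-handles therefore cancel the $1$-handles, whatever their framings, and $B_1\cong D^{n+3}$.

Similarly, $E_\bw\cup Y_2$ is the boundary of $B_2:=N_\bw\cup(\cD\times D^2)$.
This manifold has one $0$-handle, $1$-handles for the generators $u$ and $\ell_{u,i}$, and $2$-handles along the words $u$, $\ell_{u,i}^{-1}\lambda_{u,i}$ and $[u,\ell_{u,i}]$.
The first two families of $2$-handles cancel all the $1$-handles, which leaves $m^2+2m+l$ handles of index $2$ attached to a ball.
Since $B_2$ embeds in $B_1$, it is spin.
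We deduce that $B_2\cong\natural^{m^2+2m+l}S^2\times D^{n+1}$.

The exterior of $L_\bw$ is $E_\bw$.
The exterior of $S_\bw$ is the complement in $\partial N_\bw$ of a neighbourhood of finitely many circles.
As $N_\bw$ has dimension at least $5$ and only has handles of index at most $2$, the fundamental group of this complement is $\pi_1(N_\bw)=G_\bw$.
\end{proof}

\subsection{The homology concordances}

We can now prove the first item of Theorem~\ref{thm:General}.

\begin{proposition}
\label{prop:Existence}
For all $\bw,\bw'\in P^l$, the links $L_\bw$ and $L_{\bw'}$ are smoothly concordant in a homology cobordism with fundamental group $\Pi$.
The same is true of $S_\bw$ and $S_{\bw'}$.
\end{proposition}
\begin{proof}
The closure $V_\bw$ of $\wt N\setminus N_\bw$ is a cobordism rel.\ boundary from $E_\bw$ to $\wt E$.
Excision and Lemma~\ref{lem:HomologyEquivalence} give
\[
H_*(V_\bw,E_\bw)\cong H_*(\wt N,N_\bw)=0,
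\]
and $H_*(V_\bw,\wt E)=0$ then follows from Poincar\'e--Lefschetz duality.
Consequently, $V:=V_\bw\cup_{\wt E}-V_{\bw'}$ is a homology cobordism rel.\ boundary from $E_\bw$ to $E_{\bw'}$.
We view its lateral boundary as $\partial\cH\times S^1\times[0,1]$ and glue in $Y_1\times[0,1]$ or $Y_2\times[0,1]$.
By Mayer--Vietoris, the result is a homology cobordism $W$ between the ambient manifolds.
It contains the concordance $\partial\cH\times\{0\}\times[0,1]$ in the first case, and $\partial\cD\times\{0\}\times[0,1]$ in the second.

It remains to calculate $\pi_1(W)$.
Up to a collar, $V_\bw$ is the complement in $\wt N$ of a neighbourhood of a $2$-complex, so $\pi_1(V_\bw)\cong\wt G$ by general position.
Since $\pi_1(\wt E)\to\wt G$ is surjective, the Seifert--van Kampen theorem yields $\pi_1(V)\cong\wt G$.
Gluing in $Y_1\times[0,1]$ kills the meridians $f_\bw(u)$.
Gluing in $Y_2\times[0,1]$ kills the meridians and the kernels of the maps $\pi_1(\partial H_u)\to\pi_1(H_u)$, and these kernels are already trivial in $\wt G$.
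In both cases,
\[
\pi_1(W)\cong\wt G/\langle\!\langle r_i(y),a_j,b_s,v_h\rangle\!\rangle\cong\Pi.\qedhere
\]
\end{proof}

\section{Extending unitary representations}
\label{sec:Extension}

This section shows that $\SU(2)$-representations of $P$ extend to certain subgroups of a completion of $P$.

\begin{notation}
\label{not:Series}
Let $\cA:=\Q\langle\!\langle T_1,\dots,T_m\rangle\!\rangle$ be the algebra of power series in noncommuting variables.
Let $I$ be the ideal of series without constant term, and let $U:=1+I$.
We view $P$ as a subgroup of $U$ through the Magnus embedding $y_i\mapsto\exp(T_i)$.
Finally, $\sigma$ denotes the continuous automorphism of $\cA$ with $\sigma(T_i)=2T_i$.
Note that $\sigma(z)=z(y^2)$ for $z\in P$.
\end{notation}

We use two facts from real algebraic geometry.
First, a semialgebraic set has the same dimension as its Zariski closure~\cite[Section 2.8]{BCR}.
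Second, a real algebraic curve has an even number of half-branches at each of its points~\cite[Section 9.5]{BCR}.

\begin{proposition}
\label{prop:Extension}
Let $G\leq U$ be a finitely generated subgroup that contains $P$.
If $H_1(P)\to H_1(G)$ is surjective, then every homomorphism $\rho\colon P\to\SU(2)$ extends to $G$.
\end{proposition}
\begin{proof}
The plan is to join $\rho$ to the trivial representation by a symmetric path, to lift the beginning of this path to $G$, and to show by a parity argument that the lift cannot turn back.

The homomorphisms that extend to $G$ form a compact subset of $\Hom(P,\SU(2))=\SU(2)^m$.
We may therefore assume that $\rho(y_i)\neq-1$ for all $i$.
Write $\rho(y_i)=(1+q_i)(1-q_i)^{-1}$ with $q_i$ imaginary, and decompose $q_i=q_i'+q_i''$ with $q_i'\in\R\bi$ and $q_i''\in\R\mathbf{j}+\R\mathbf{k}$.
For $t\in\R$, set
\[
\gamma_i(t):=(1+t^2q_i'+tq_i'')(1-t^2q_i'-tq_i'')^{-1}\in\SU(2).
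\]
These rational paths satisfy $\gamma_i(0)=1$, $\gamma_i(1)=\rho(y_i)$ and $\gamma_i(-t)=\bi\gamma_i(t)\bi^{-1}$.

By the assumption on $H_1$, the group $G$ is generated by the $y_i$ and by elements $z_1,\dots,z_\mu\in[G,G]$.
Hence there are relations
\begin{equation}
\label{eq:System}
z_k=\omega_k(y,z)\qquad(k=1,\dots,\mu),
\end{equation}
where each $\omega_k$ is a product of commutators of words in the generators.
Let $\mathcal Y\subset\R\times\SU(2)^\mu$ be the set of pairs $(t,\zeta)$ for which $y_i\mapsto\gamma_i(t)$, $z_k\mapsto\zeta_k$ defines a homomorphism on $G$.
This is a real algebraic set that contains $o:=(0,1,\dots,1)$.
We must show that it has a point with $t=1$.

\smallskip
\emph{Near $o$, the set $\mathcal Y$ is an analytic arc.}
The differential of each word map $\omega_k$ vanishes at the identity.
By the implicit function theorem, the solutions of $\zeta=\omega(\gamma(t),\zeta)$ near $o$ form the graph of an analytic map $t\mapsto\zeta(t)$.
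This graph contains a neighbourhood of $o$ in $\mathcal Y$, and we check that it lies in $\mathcal Y$.

Substituting the Taylor series of $\log\gamma_i(t)$ for $T_i$ defines a ring homomorphism $\cA\to\HH[[t]]$.
It restricts to a homomorphism $\tau\colon G\to1+t\HH[[t]]$ with $\tau(y_i)=\gamma_i(t)$.
The system $\zeta=\omega(\gamma(t),\zeta)$ has at most one solution with entries in the group $1+t\HH[[t]]$.
Indeed, suppose that two solutions agree modulo $t^j$.
Modulo $t^{j+1}$ they differ by central elements of this group, which do not affect the $\omega_k$, so they agree modulo $t^{j+1}$.
It follows that $\tau(z_k)$ is the Taylor series of $\zeta_k(t)$.
Every relator of $G$, evaluated on $(\gamma(t),\zeta(t))$, is thus an analytic function with Taylor series $1$, and so it is constantly equal to $1$.

\smallskip
\emph{The parity argument.}
The involution $\kappa(t,\zeta):=(-t,\bi\zeta\bi^{-1})$ preserves $\mathcal Y$.
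At a fixed point we have $t=0$ and every $\zeta_k$ commutes with $\bi$.
The corresponding representation has abelian image, so $\zeta_k=1$ by~\eqref{eq:System}.
Hence $o$ is the only fixed point of $\kappa$ in $\mathcal Y$.

Let $C\subset\mathcal Y$ be the Zariski closure of a small $\kappa$-invariant semialgebraic arc that is a neighbourhood of $o$ in $\mathcal Y$.
This is a $\kappa$-invariant real algebraic curve, with exactly two half-branches at $o$.
Suppose that $C$ has no point with $t=1$.
By symmetry it has none with $t=-1$, so $C_0:=C\cap\{|t|<1\}$ is compact and open in $C$.
Thus $C_0$ is a finite graph whose vertices have even valence.
After subdividing, we may assume that the set of vertices contains $o$ and is $\kappa$-invariant.

An involution of an open interval has a fixed point, so $\kappa$ preserves no edge.
The number of edges is therefore even, and the sum of the valences is divisible by $4$.
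On the other hand, the vertices other than $o$ come in pairs of equal even valence, while $o$ has valence $2$.
The sum of the valences is therefore congruent to $2$ modulo $4$, a contradiction.
\end{proof}

\section{The obstruction}
\label{sec:Obstruction}

This section proves the following group theoretic form of the second item of Theorem~\ref{thm:General}.

\begin{theorem}
\label{thm:Obstruction}
Let $\Gamma$ be a finitely generated group, and let $\iota\colon G_\bw\to\Gamma$ and $\iota'\colon G_{\bw'}\to\Gamma$ be homomorphisms.
Assume that $\iota$ is $2$-connected and that $\iota'(u)$ is conjugate to $\iota(u)$ for every $u\in\cM$.
Then there are $g_1,\dots,g_l\in\Gamma$ such that for every $\rho\colon\Pi\to\SU(2)$, some homomorphism $\Gamma\to\SU(2)$ is trivial on $\iota(G_\bw)$ and maps each $g_h$ to $\rho(w_h^{-1}w_h')$.
\end{theorem}

We assume these hypotheses throughout the section.
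By Stallings' theorem~\cite{Stallings}, every homomorphism from $G_\bw$ to a nilpotent group factors uniquely through $\iota$.

\subsection{A pronilpotent representation}

We first map $\Gamma$ to a group in which explicit calculations are possible.

\begin{construction}
\label{cons:psi}
Let $U\times U$ act on the additive group $\cA^2$ by
\[
(p,c)\cdot(\xi_1,\xi_2):=\big(c\,\xi_1\,p^{-1},\ c\,\xi_2\,\sigma(p)^{-1}\big),
\]
and set $\cG:=\cA^2\rtimes(U\times U)$.
Reducing modulo $I^j$ gives a quotient $\cG_j$, which is the group of rational points of a unipotent algebraic group over $\Q$.
The group $\cG$ is the inverse limit of the $\cG_j$.
Define $\psi_0\colon G_\bw\to\cG$ by
\begin{gather*}
\psi_0(x_i):=(r_i,1)\in U\times U,\qquad \psi_0(a_j):=(1,y_j)\in U\times U,\\
\psi_0(b_1):=(1,0)\in\cA^2,\qquad \psi_0(b_2):=(0,1)\in\cA^2,\qquad \psi_0(v_h):=1.
\end{gather*}
The relators are respected: $x_ir_i(a)$ maps to $(r_i,r_i)$, which fixes $(1,0)$, and $x_ir_i(a^2)$ maps to $(r_i,\sigma(r_i))$, which fixes $(0,1)$.
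Observe that
\begin{equation}
\label{eq:psik}
\psi_0(k_w)=(w,\sigma(w))\in\cA^2.
\end{equation}
Since each $\cG_j$ is nilpotent, there is a unique $\psi\colon\Gamma\to\cG$ with $\psi\iota=\psi_0$.
We write $(p,c)\colon\Gamma\to U\times U$ for the composition of $\psi$ with the projection.
\end{construction}

For each $u\in\cM$, choose $\delta_u\in\Gamma$ with $\iota'(u)=\delta_u\iota(u)\delta_u^{-1}$, and set
\[
p_u:=p(\delta_u),\qquad c_u:=c(\delta_u),\qquad \psi':=\psi\iota'\colon G_{\bw'}\to\cG.
\]

The relator $[v_h,k_{w_h}]$ allows us to compare the images of $k_{w_h}$ and $k_{w'_h}$.

\begin{lemma}
\label{lem:Centraliser}
For every $h$, we have $\psi'(k_{w_h'})=(p_{v_h},c_{v_h})\cdot(w_h,\sigma(w_h))\in\cA^2$.
\end{lemma}
\begin{proof}
Set $\xi:=(w_h,\sigma(w_h))$ and $k':=\delta_{v_h}^{-1}\,\iota'(k_{w_h'})\,\delta_{v_h}$.
We must show that $\psi(k')=\xi$.
The element $k'$ is a product of a conjugate of $\iota(b_1)$ and a conjugate of $\iota(b_2)$.
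Hence $\psi(k')$ lies in $\cA^2$ and has constant term $(1,1)$, as does $\xi$.
Moreover, $k'$ commutes with $\iota(v_h)$, because $[v_h,k_{w'_h}]=1$ in $G_{\bw'}$.

Fix $j\geq1$.
The line $\Q\xi\subset(\cA/I^j)^2$ defines a closed subgroup of $\cG_j$.
By Chevalley's theorem~\cite[Theorem 5.1]{Borel}, this subgroup is the stabiliser of a line in a finite dimensional algebraic representation $\mathcal V$ of $\cG_j$ defined over $\Q$.
Being unipotent, it is also the stabiliser of a nonzero vector $\varepsilon$ on that line.
The group $\mathcal V\rtimes\cG_j$ is nilpotent.

Define $G_\bw\to\mathcal V\rtimes\cG_j$ by sending $v_h$ to $\varepsilon$ and every other generator to its image under $\psi_0$.
The only relator that involves $v_h$ is $[v_h,k_{w_h}]$, and it is respected by~\eqref{eq:psik}.
This homomorphism factors through $\Gamma$.
By uniqueness, the composition $\Gamma\to\mathcal V\rtimes\cG_j\to\cG_j$ is the reduction of $\psi$.
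Since $k'$ commutes with $\iota(v_h)$, the element $\psi(k')$ fixes $\varepsilon$.
Modulo $I^j$, it is thus a rational multiple of $\xi$, and the constant terms show that this multiple is $1$.
As $j$ was arbitrary, $\psi(k')=\xi$.
\end{proof}

\subsection{Recovering the conjugator}

The next proposition is the heart of the argument.
Note that $p\iota(G_\bw)$ is only the subgroup of $P$ generated by the $r_i$.

\begin{proposition}
\label{prop:Conjugator}
For every $h$, the element $w_h^{-1}w_h'\in P$ belongs to $p(\Gamma)$.
\end{proposition}
\begin{proof}
We use the remaining relators to show that $\psi'$ is essentially a conjugate of $\psi_0$, and we then apply Lemma~\ref{lem:Centraliser}.

We begin by describing $\psi'$ on the generators.
The images of $\psi'(x_i)$ and $\psi'(a_j)$ in $U\times U$ are
\[
(p_{x_i}r_ip_{x_i}^{-1},1)\qquad\text{and}\qquad(1,\beta(y_j)),
\]
where $\beta$ is the continuous automorphism of $\cA$ given by $\beta(T_j):=c_{a_j}T_jc_{a_j}^{-1}$.
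For $z\in P$, the words $z(a)$ and $z(a^2)$ therefore map to $(1,\beta(z))$ and $(1,\beta\sigma(z))$.
We also have
\[
\psi'(b_1)=(\nu_1,0),\qquad \psi'(b_2)=(0,\nu_2),
\]
where $\nu_1:=c_{b_1}p_{b_1}^{-1}$ and $\nu_2:=c_{b_2}\sigma(p_{b_2})^{-1}$ belong to $U$.
Set $\alpha:=\Ad(\nu_1^{-1})\circ\beta$.
This automorphism induces the identity on $I/I^2$.

\begin{claim}
\label{claim:Inner}
There is an $e\in U$ such that $\alpha=\Ad(e)$ and $\nu_1e=\nu_2\sigma(e)$.
\end{claim}
Applying $\psi'$ to the relators $[b_1,x_ir_i(a)]$ and $[b_2,x_ir_i(a^2)]$ gives
\[
\beta(r_i)\,\nu_1=\nu_1\,p_{x_i}r_ip_{x_i}^{-1},\qquad \beta\sigma(r_i)\,\nu_2=\nu_2\,\sigma(p_{x_i}r_ip_{x_i}^{-1}).
\]
The first equation says that
\begin{equation}
\label{eq:alpha}
\alpha(r_i)=p_{x_i}r_ip_{x_i}^{-1}.
\end{equation}
The second one then becomes $\sigma\alpha(r_i)=\Ad(\nu_2^{-1}\nu_1)\,\alpha\sigma(r_i)$.
The elements $R_i:=\log r_i$ project to a basis of $I/I^2$, so they generate $\cA$ topologically by Lemma~\ref{lem:Generators}.
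We deduce that $\sigma\alpha=\Ad(\nu_2^{-1}\nu_1)\,\alpha\sigma$, and the claim follows from Lemma~\ref{lem:Weights}.

\begin{claim}
\label{claim:Image}
The element $e$ belongs to $p(\Gamma)$.
\end{claim}
By~\eqref{eq:alpha}, the element $e_i:=p_{x_i}^{-1}e$ commutes with $R_i$.
Lemma~\ref{lem:Generators} implies that $e_i\in\Q[[R_i]]$.
Let $\pi\colon\cA\to\Q[[R_1]]$ be the continuous algebra map that fixes $R_1$ and kills $R_2,\dots,R_m$.
Since $e_1=p_{x_1}^{-1}p_{x_2}e_2$ and $\pi(e_2)=1$, we obtain
\[
e_1=\pi(e_1)=\pi p(\delta_{x_1}^{-1}\delta_{x_2}).
\]
The homomorphism $\pi p$ has abelian image, and $H_1(\Gamma)$ is generated by $\iota(\cM)$.
The image of $\pi p$ is therefore generated by $r_1=p\iota(x_1)$.
Thus $e=p_{x_1}e_1$ is the product of $p_{x_1}$ with an integer power of $r_1$, which proves the claim.

\smallskip
To finish, set $\theta:=\nu_1e=\nu_2\sigma(e)$.
Claim~\ref{claim:Inner} gives $\beta=\Ad(\theta)$, and hence
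\[
\psi'(k_{w_h'})=\big(\beta(w_h')\,\nu_1,\ \beta\sigma(w_h')\,\nu_2\big)=\big(\theta\,\eta',\ \theta\,\sigma(\eta')\big),\qquad\text{where }\eta':=w_h'e^{-1}.
\]
On the other hand, Lemma~\ref{lem:Centraliser} states that
\[
\psi'(k_{w_h'})=\big(c_{v_h}\eta,\ c_{v_h}\sigma(\eta)\big),\qquad\text{where }\eta:=w_hp_{v_h}^{-1}.
\]
Comparing the two expressions yields $\eta'\eta^{-1}=\theta^{-1}c_{v_h}=\sigma(\eta'\eta^{-1})$.
As $\sigma$ multiplies terms of degree $j$ by $2^j$, it fixes no element of $U$ other than $1$.
Thus $\eta=\eta'$, that is,
\[
w_h^{-1}w_h'=p_{v_h}^{-1}e.
\]
This element lies in $p(\Gamma)$ by Claim~\ref{claim:Image}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Obstruction}]
Use Proposition~\ref{prop:Conjugator} to choose $g_h\in\Gamma$ with $p(g_h)=w_h^{-1}w_h'$.
Let $G\leq U$ be the subgroup generated by $P$ and $p(\Gamma)$; it is finitely generated.
Since $H_1(\Gamma)$ is generated by $\iota(\cM)$ and $p\iota(\cM)\subset P$, the map $H_1(P)\to H_1(G)$ is surjective.

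Given $\rho\colon\Pi\to\SU(2)$, Proposition~\ref{prop:Extension} extends the composition $P\to\Pi\to\SU(2)$ to a homomorphism $\overline\rho\colon G\to\SU(2)$.
The map $p\iota$ sends $x_i$ to $r_i$ and all other generators to $1$, so $\overline\rho p$ is trivial on $\iota(G_\bw)$.
By construction, $\overline\rho p(g_h)=\rho(w_h^{-1}w_h')$.
\end{proof}

\section{Proofs of the main results}
\label{sec:Proofs}

We now return to links.

\begin{proof}[Proof of Theorem~\ref{thm:General}]
The links were defined in Section~\ref{sec:Links}, and the first item is Proposition~\ref{prop:Existence}.
For the second item, let $C\subset W$ be a concordance from $L_\bw$ to $L_{\bw'}$, or from $S_\bw$ to $S_{\bw'}$, in a homology cobordism $W$.
Being locally flat of codimension two, $C$ has a tubular neighbourhood; see~\cite{KS} and~\cite[Section 9.3]{FQ}.
Its exterior $V$ is compact, so $\Gamma:=\pi_1(V)$ is finitely generated.

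By Lemma~\ref{lem:Links}, the inclusions of the link exteriors induce homomorphisms $\iota\colon G_\bw\to\Gamma$ and $\iota'\colon G_{\bw'}\to\Gamma$.
The Thom isomorphism and the five lemma show that these inclusions are homology equivalences, so $\iota$ is $2$-connected.
Meridians at the two ends of a component of $C$ are freely homotopic in $V$, so $\iota'(u)$ is conjugate to $\iota(u)$ for every $u\in\cM$.
Finally, $\pi_1(W)$ is the quotient of $\Gamma$ by the normal closure of $\iota(\cM)$.
The representations provided by Theorem~\ref{thm:Obstruction} therefore descend to $\pi_1(W)$.
\end{proof}

To apply this theorem, we need a suitable perfect group.

\begin{example}
\label{ex:Brieskorn}
Consider the fundamental group of the Brieskorn sphere $\Sigma(2,3,7)$, with the presentation
\[
\Pi_0:=\big\langle\, y_1,y_2\ \big|\ y_1^3(y_1y_2)^{-2},\ y_2^7(y_1y_2)^{-2}\,\big\rangle.
\]
The matrix of exponent sums is $\left(\begin{smallmatrix}1&-2\\-2&5\end{smallmatrix}\right)$, so $\Pi_0$ is perfect.
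Choose a unit imaginary quaternion $q$ with $\langle\bi,q\rangle=\cot(\pi/3)\cot(3\pi/7)$, and set
\[
\rho_0(y_1):=\exp(\pi\bi/3),\qquad\rho_0(y_2):=\exp(3\pi q/7).
\]
The product of these two quaternions has real part zero.
Hence $y_1^3$, $y_2^7$ and $(y_1y_2)^2$ all map to $-1$, and $\rho_0$ is a representation of $\Pi_0$.

Its image is a perfect group that contains an element of order $14$.
The only nontrivial finite perfect subgroup of $\SU(2)$ is the binary icosahedral group, which has order $120$, so the image is infinite.
By Schur's theorem, finitely generated linear torsion groups are finite.
There is therefore a word $z\in P$ for which $\rho_0(z)$ has infinite order.
\end{example}

\begin{proof}[Proof of Theorems~\ref{thm:Sphere} and~\ref{thm:Spherical}]
Apply Theorem~\ref{thm:General} to $\Pi_0$, with $m=2$ and $l=1$.
Take the links associated with the words $w=z^i$ for $i\geq0$, where $z$ is as in Example~\ref{ex:Brieskorn}.
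They have $2m+l+2=7$ components, and $m^2+2m+l=9$.
The components of $L_\bw$ are the boundaries of the $H_u$, which gives the stated topological type.

Any two of these links are smoothly homology concordant by the first item of Theorem~\ref{thm:General}.
Suppose that the $i$-th and $j$-th links are concordant in a homology cobordism $W$, with $i\neq j$.
By the second item, some representation of $\pi_1(W)$ takes the value $\rho_0(z)^{j-i}$, which has infinite order.
Hence $\pi_1(W)$ is infinite.
In particular, $W$ is not the product of the simply-connected ambient manifold with an interval.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Rank}]
Let $\Pi$ be the free product of $N$ copies of $\Pi_0$, so that $m=2N$.
Take $l=m$, $\bw=(1,\dots,1)$ and $\bw'=(y_1,\dots,y_m)$.
Suppose that $L_\bw$ and $L_{\bw'}$ are concordant in a homology cobordism $W$ whose fundamental group has $k$ generators.

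By Theorem~\ref{thm:General}, the image of the polynomial map
\[
\Hom(\pi_1(W),\SU(2))\to\SU(2)^m,\qquad\phi\mapsto(\phi(g_1),\dots,\phi(g_m))
\]
contains $\Hom(\Pi,\SU(2))$.
The source is an algebraic subset of $\SU(2)^k$, so it has dimension at most $3k$.
As $\rho_0$ has nonabelian image, conjugating it independently on each free factor gives a subset of $\Hom(\Pi,\SU(2))$ of dimension $3N$.
We conclude that $k\geq N$.
\end{proof}

\begin{remark}
A link admits only finitely many orderings and orientations.
The families of Theorems~\ref{thm:Sphere} and~\ref{thm:Spherical} therefore still contain infinitely many concordance classes when these data are forgotten.
\end{remark}

\appendix

\section{Two lemmas on power series}
\label{sec:Series}

This appendix proves the elementary facts about the algebra $\cA$ of Notation~\ref{not:Series} that were used in Section~\ref{sec:Obstruction}.

\begin{lemma}
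\label{lem:Generators}
If $R_1,\dots,R_m\in I$ project to a basis of $I/I^2$, then $T_i\mapsto R_i$ defines a continuous automorphism of $\cA$.
Moreover, the centraliser of $R_i$ in $\cA$ is $\Q[[R_i]]$.
\end{lemma}
\begin{proof}
The endomorphism $T_i\mapsto R_i$ is bijective on every $I^j/I^{j+1}$, and hence on $\cA$.
It therefore suffices to determine the centraliser of $T_1$.
Suppose that $\xi$ commutes with $T_1$ and involves a monomial that is not a power of $T_1$.
Among such monomials, choose one that begins with the smallest number $k$ of letters $T_1$.
Its product with $T_1$ on the right occurs in $\xi T_1$.
It does not occur in $T_1\xi$, where every monomial that is not a power of $T_1$ begins with at least $k+1$ letters $T_1$.
This is a contradiction.
\end{proof}

The second lemma is a familiar argument with weights.

\begin{lemma}
\label{lem:Weights}
Let $\alpha$ be a continuous automorphism of $\cA$ that induces the identity on $I/I^2$.
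If $\sigma\alpha=\Ad(\nu)\,\alpha\sigma$ for some $\nu\in U$, then there is an $e\in U$ with $\sigma(e)=\nu e$ and $\alpha=\Ad(e)$.
\end{lemma}
\begin{proof}
Write $e^{(j)}$ and $\nu^{(j)}$ for the homogeneous parts of degree $j$.
In degree $j\geq1$, the equation $\sigma(e)=\nu e$ reads
\[
(2^j-1)\,e^{(j)}=\sum_{k=1}^j\nu^{(k)}e^{(j-k)}.
\]
It can thus be solved recursively, starting from $e^{(0)}=1$.
The automorphism $\alpha_0:=\Ad(e^{-1})\,\alpha$ then commutes with $\sigma$, because
\[
\sigma\alpha_0=\Ad(\sigma(e)^{-1}\nu)\,\alpha\sigma=\alpha_0\sigma.
\]
It follows that $\sigma$ multiplies $\alpha_0(T_i)$ by $2$, so that $\alpha_0(T_i)$ is homogeneous of degree one.
Since $\alpha_0$ induces the identity on $I/I^2$, it is the identity.
\end{proof}

\end{document}
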